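\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\supp}{supp}

\title[Harmonic measure of sets meeting every radius]
{Harmonic measure of compact sets meeting every radius of the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuchs asked how small the harmonic measure at the origin of a compact set meeting every radius of the unit disk can be, and what the best constant in Hall's radial projection lemma is. We answer both questions for the unit ball of $\R^n$ up to absolute constants: both quantities have the exact order
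\[
1/\log n .
\]
In particular, Hall's lemma does not hold with a constant independent of the dimension.
\vskip0.2cm
In the plane we prove that the two quantities are equal and that their common value lies between $0.904$ and $0.935$. Hence the sharp constant $0.977\ldots$ found by Marshall and Sundberg for connected sets is not the answer for general sets. The exact planar value is not determined here.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $B$ be the unit ball of $\R^n$, $n\ge2$, and let $\sigma$ be the normalized surface measure on $S=\partial B$. Let $X$ be Brownian motion started at the origin and let $\tau$ be its exit time from $B$. For a compact set $E\subset\overline B\setminus\{0\}$, put
\[
\omega(E):=\PP\big(X[0,\tau]\cap E\ne\varnothing\big),\qquad E^*:=\{x/|x|:x\in E\}.
\]
Thus $\omega(E)$ is the harmonic measure of $E$ at the origin in $B\setminus E$, and $E^*$ is the radial projection of $E$. The radial form of Hall's lemma \cite{Hall,GM} states that
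\[
c_n:=\inf\Big\{\frac{\omega(E)}{\sigma(E^*)}:\ E\subset\overline B\setminus\{0\}\text{ compact},\ \sigma(E^*)>0\Big\}
\]
is positive for $n=2$. Versions in higher dimensions were obtained by \O ksendal \cite{Oks} and Knopf \cite{Knopf}.

\vskip0.2cm
Unlike Beurling's projection theorem, Hall's lemma does not hold with constant one, see Hayman \cite{Hay}. Fuchs asked for the optimal constant, and he also posed the following question, which is Problem 3.22 in \cite{HL}: \textbf{\textit{if a closed set $E$ in the unit disk meets every radius, how large can the harmonic measure at $0$ of the unit circle, relative to the complement of $E$, be?}} In any dimension, this asks for
\[
\Delta_n:=\sup\big\{1-\omega(E):\ E\subset B\setminus\{0\}\text{ compact},\ E^*=S\big\}.
\]
Clearly $c_n\le1-\Delta_n$.

\vskip0.2cm
Connected planar sets are well understood. FitzGerald, Rodin and Warschawski \cite{FRW} proved that $\omega(E)\ge\sigma(E^*)$ for a continuum with $\sigma(E^*)\le1/2$, and the best constant for all continua is known.

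\vskip0.2cm
\noindent\textbf{Theorem A (Marshall and Sundberg \cite{MS89,MS96}).} \emph{Let $n=2$. Every continuum $E\subset\overline B\setminus\{0\}$ satisfies $\omega(E)\ge C_{2\pi}\,\sigma(E^*)$, where $C_{2\pi}=0.977126\ldots$ is the harmonic measure of the two long sides of a $3:1$ rectangle at its center. Equality holds for a curve that meets every radius.}
\vskip0.2cm

Theorem A does not cover disconnected sets, and we refer to \cite{Bet,HL} for the status of the general problem. Our first result determines $c_n$ and $1-\Delta_n$ in every dimension up to absolute constants. To our knowledge, the order of neither quantity was known.

\begin{Thm}\label{Thm1}
There exists an absolute constant $C$ such that, for every $n\ge2$,
\[
\frac1{48\log n}\le c_n\le1-\Delta_n\le\frac C{\log n}.
\]
In particular, $\Delta_n\to1$ as $n\to\infty$.
\end{Thm}

In the plane we can say more. For a compact set $E\subset B\setminus\{0\}$, let
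\[
s(E):=\PP\big(X[0,\tau]\cap E=\varnothing,\ X_\tau\in E^*\big)
\]
be the harmonic measure of the shadow of $E$. For $n=2$, let $\gamma$ be the supremum of $s(E)/\omega(E)$ over all such sets with $\omega(E)>0$.

\begin{Thm}\label{Thm2}
We have
\begin{equation}\label{identity}
\Delta_2=1-c_2=\frac\gamma{1+\gamma}
\end{equation}
and
\begin{equation}\label{bounds}
0.065<\Delta_2<0.096 .
\end{equation}
Moreover, for every nonempty closed subset $A$ of the unit circle,
\begin{equation}\label{everyA}
\inf\big\{\omega(E):\ E\subset B\setminus\{0\}\text{ compact},\ E^*=A\big\}=c_2\,\sigma(A).
\end{equation}
\end{Thm}

\begin{Rem}
By \eqref{identity}, the two planar questions of Fuchs are equivalent. The extremal curve in Theorem A leaves harmonic measure $0.0228\ldots$ to the circle, so by \eqref{bounds} disconnected sets do better by a factor larger than $2.8$. By \eqref{everyA}, and in contrast with \cite{FRW}, a small projection does not improve the constant. However, Theorem \ref{Thm2} falls short of the exact value of $\Delta_2$, which remains open.
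\end{Rem}

Hall's original lemma concerns circular projection in the upper half-plane $\HH$. For a compact set $E\subset\HH$, put $E^\circ:=\{|z|:z\in E\}$. Let $c_\HH$ be the largest constant such that, in the usual notation for harmonic measure,
\[
\omega(x+iy,E,\HH\setminus E)\ge c_\HH\,\omega(-|x|+iy,E^\circ,\HH)
\]
for all such $E$ and all $x+iy\in\HH\setminus E$. The classical bound is $c_\HH\ge2/3$, see \cite{Hall,Duren}.

\begin{Thm}\label{Thm3}
We have $0.904<c_\HH\le c_2<0.935$.
\end{Thm}

All our lower bounds for harmonic measure use Hall's device of lifting $\sigma$ to $E$ and forming a Green potential. In the plane we estimate the supremum of this potential, as Hall did, but with a sharper constant. In high dimensions the set may be the graph of an arbitrarily rough function over the sphere, and we estimate the energy instead, in the spirit of the Martin capacity of Benjamini, Pemantle and Peres \cite{BPP}. The logarithm comes from a Fourier representation of the kernel, much as it does for triangular truncation of matrices \cite{KP}.

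\vskip0.2cm
The upper bounds require two different constructions. For large $n$, we place the point of $E$ on each radius at a height whose binary digits are read from about $\log n$ coordinates of the direction. The visits of Brownian motion to this set then resemble the last generation of a critical branching process, and Lemma \ref{digits} is an analogue of Kolmogorov's estimate for the survival probability. In the plane, we take one short circular slit and cover the remaining radii by small copies of a nearly extremal set.

\vskip0.2cm
Section \ref{prelim} collects the facts on Green potentials that we need. Theorem \ref{Thm1} is proved in Section \ref{high}. Section \ref{plane} treats the plane and contains the proofs of Theorems \ref{Thm2} and \ref{Thm3}. Two numerical estimates are given in the appendices. The letters $c$ and $C$ without subscripts denote positive absolute constants.

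\section{Preliminaries on Green potentials}\label{prelim}

We write $G_D$ for the Green function of $-\Delta$ in $D$, and $G:=G_B$. We use the following classical facts, see \cite{Doob}. Let $D$ be a ball or a planar strip, let $E\subset D$ be compact, and let $T$ and $\tau_D$ be the hitting time of $E$ and the exit time from $D$.
\begin{itemize}
\item[(G1)] (Maximum principle.) If $\nu$ is a finite positive measure on $E$ and $G_D\nu\le M$ on $\supp\nu$, then $G_D\nu\le M$ in $D$, and $G_D\nu(x)\le M\,\PP_x(T<\tau_D)$ for $x\in D\setminus E$.
\item[(G2)] (Balayage.) If $h$ is positive, bounded and harmonic in $D$, there is a positive measure $\nu$ on $E$ such that $G_D\nu\le h$ in $D$ and $G_D\nu(x)=\EE_x[h(X_T);\,T<\tau_D]$ for $x\in D\setminus E$.
\end{itemize}

Since $X[0,\tau]$ is compact, every compact set $E\subset\overline B\setminus\{0\}$ satisfies
\[
\limsup_{r\uparrow1}\omega(rE)\le\omega(E).
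\]
Hence it suffices to consider sets $E\subset B\setminus\{0\}$ in the definition of $c_n$. For such a set and $\theta\in E^*$, define
\[
g(\theta):=\max\{y:e^{-y}\theta\in E\},\qquad\zeta(\theta):=e^{-g(\theta)}\theta\in E.
\]
The function $g$ is upper semicontinuous. For a Borel set $A\subset E^*$, Hall's potential is
\begin{equation}\label{UA}
U_A(x):=\int_A\frac{G(x,\zeta(\theta'))}{G(0,\zeta(\theta'))}\,d\sigma(\theta').
\end{equation}
It is the Green potential of a finite positive measure on $E$, and $U_A(0)=\sigma(A)$.

\begin{Lem}\label{energy}
If $\int_AU_A(\zeta(\theta))\,d\sigma(\theta)\le M\sigma(A)$, then $\omega(E)\ge\sigma(A)/(4M)$.
\end{Lem}

\begin{proof}
The set $A':=\{\theta\in A:U_A(\zeta(\theta))\le2M\}$ has measure at least $\sigma(A)/2$. By lower semicontinuity, $U_{A'}\le U_A\le2M$ on the closure of $\zeta(A')$. Hence (G1) gives $\sigma(A')=U_{A'}(0)\le2M\omega(E)$.
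\end{proof}

\section{Dependence on the dimension and proof of Theorem \ref{Thm1}}\label{high}

\subsection{The lower bound}
Let $n\ge3$ and $\kappa:=(n-2)/2$. Let $\Pi_l$ be the orthogonal projection of $L^2(\sigma)$ onto the spherical harmonics of degree $l$, and let $Z_l$ be its kernel. For $s\ge0$ put $K(s;\theta,\theta'):=|\theta-e^{-s}\theta'|^{2-n}$. The generating function of the Gegenbauer polynomials gives, for $s>0$,
\begin{equation}\label{gegen}
K(s;\theta,\theta')=\sum_{l\ge0}\frac\kappa{\kappa+l}\,e^{-ls}Z_l(\theta,\theta').
\end{equation}

\begin{Lem}\label{fourier}
For every Borel set $A\subset S$ and every Borel function $g:A\to\R$,
\[
\int_A\int_AK\big(|g(\theta)-g(\theta')|;\theta,\theta'\big)\,d\sigma(\theta)\,d\sigma(\theta')\le3\sigma(A)\log n.
\]
\end{Lem}

\begin{proof}
For $l\ge1$ and $s\in\R$,
\[
\frac\kappa{\kappa+l}\,e^{-l|s|}=\frac1{2\pi}\int_\R m_l(\xi)e^{i\xi s}\,d\xi,\qquad m_l(\xi):=\frac\kappa{\kappa+l}\,\frac{2l}{l^2+\xi^2}.
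\]
Uniformly in $l\ge1$, we have
\[
m_l(\xi)\le m(\xi):=\min\Big\{2,\frac1{|\xi|},\frac{2\kappa}{\xi^2}\Big\},\qquad\frac1{2\pi}\int_\R m(\xi)\,d\xi=\frac{2+\log(4\kappa)}\pi .
\]
Put $f_\xi:=\mathbf 1_Ae^{i\xi g}$, so that $\sum_l\|\Pi_lf_\xi\|_2^2=\sigma(A)$. For $\eps>0$, the series \eqref{gegen} converges absolutely and uniformly for $s\ge\eps$. Therefore
\begin{align*}
\int_A\int_AK\big(\eps+|g(\theta)-g(\theta')|;\theta,\theta'\big)\,d\sigma\,d\sigma
&=\sigma(A)^2+\frac1{2\pi}\int_\R\sum_{l\ge1}e^{-\eps l}m_l(\xi)\|\Pi_lf_\xi\|_2^2\,d\xi\\
&\le\sigma(A)\Big(1+\frac{2+\log(2n)}\pi\Big).
\end{align*}
The last factor is at most $3\log n$ for $n\ge3$. We conclude by Fatou's lemma as $\eps\to0$.
\end{proof}

Lemma \ref{fourier} will control the part of $E$ that is not too close to $S$. For the remaining part there is a pointwise bound.

\begin{Lem}\label{shallow}
If $0<y\le1/(n-2)$ and $\theta\in S$, then $U_A(e^{-y}\theta)\le5$ for every Borel set $A\subset E^*$.
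\end{Lem}

\begin{proof}
Let $q_t=\sum_le^{-l(l+2\kappa)t}Z_l$ be the heat kernel of $S$. It is positive and $\int_Sq_t(\theta,\cdot)\,d\sigma=1$. Let
\[
p_t(y,\eta):=(4\pi t)^{-1/2}e^{-(y-\eta)^2/(4t)}\big(1-e^{-y\eta/t}\big)
\]
be the Dirichlet heat kernel of the half-line. For $a>0$,
\[
\int_0^\infty e^{-a^2t}p_t(y,\eta)\,dt=\frac{e^{-a|y-\eta|}-e^{-a(y+\eta)}}{2a}.
\]
Using this with $a=\kappa+l$, and applying \eqref{gegen} to both terms of the Green function of the ball, we obtain
\[
|S|\,G(e^{-y}\theta,e^{-\eta}\theta')=e^{\kappa(y+\eta)}\int_0^\infty e^{-\kappa^2t}p_t(y,\eta)q_t(\theta,\theta')\,dt,
\]
where $|S|$ is the area of $S$. Moreover, $|S|\,G(0,e^{-\eta}\theta')=(e^{2\kappa\eta}-1)/(2\kappa)\ge\eta e^{\kappa\eta}$. Hence
\[
U_A(e^{-y}\theta)\le e^{\kappa y}\int_0^\infty\sup_{\eta>0}\frac{p_t(y,\eta)}\eta\,dt .
\]
The quantity $(4\pi t)^{1/2}p_t(y,\eta)/\eta$ is always at most $y/t$. It is at most $2/y$ if $\eta\ge y/2$, and at most $(y/t)e^{-y^2/(16t)}\le6/y$ if $\eta\le y/2$. Since $\kappa y\le1/2$,
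\[
U_A(e^{-y}\theta)\le\sqrt e\int_0^\infty\min\Big\{\frac yt,\frac6y\Big\}\frac{dt}{\sqrt{4\pi t}}=\sqrt{\frac{24e}\pi}<5 .\qedhere
\]
\end{proof}

\begin{Prop}\label{lower}
For $n\ge3$ we have $c_n\ge1/(48\log n)$.
\end{Prop}

\begin{proof}
Let $E\subset B\setminus\{0\}$ be compact. Split $E^*$ into $A_0:=\{g\le1/(n-2)\}$ and $A_1:=E^*\setminus A_0$. Lemmas \ref{energy} and \ref{shallow} give $\omega(E)\ge\sigma(A_0)/20$.

Let $\theta,\theta'\in A_1$, $x=\zeta(\theta)$ and $x'=\zeta(\theta')$. Since $|x'|^{2-n}\ge e$,
\[
\frac{G(x,x')}{G(0,x')}\le\frac{|x-x'|^{2-n}}{|x'|^{2-n}-1}\le2\,\frac{\max\{|x|,|x'|\}^{n-2}}{|x-x'|^{n-2}}=2K\big(|g(\theta)-g(\theta')|;\theta,\theta'\big).
\]
Lemmas \ref{energy} and \ref{fourier} now give $\omega(E)\ge\sigma(A_1)/(24\log n)$. One of the sets $A_0$, $A_1$ has measure at least $\sigma(E^*)/2$, and the assertion follows.
\end{proof}

\subsection{Matching binary digits}
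Let $N\ge1$, $L:=2^N$ and $\cT:=\{0,1/L,\dots,1-1/L\}$. For $t\in\cT$ write $t=\sum_{k=1}^Nb_k(t)2^{-k}$ with $b_k(t)\in\{0,1\}$. Let $\beta(x)\in\{0,1\}$ be the parity of $\lfloor x\rfloor$.

Consider the processes
\begin{equation}\label{Y}
Y_k(t)=Y_k(0)+2^{k/2}w_k(t),\qquad k=1,\dots,N,
\end{equation}
where the $w_k$ are standard linear Brownian motions, each $Y_k(0)$ is uniformly distributed modulo $2$, and all of these are independent. We say that there is a \emph{match} at $t\in\cT$ if $\beta(Y_k(t))=b_k(t)$ for all $k$. A match at a given $t$ has probability $1/L$, so the expected number of matches is $1$.

\begin{Lem}\label{digits}
The probability that there is at least one match is at most $C/N$.
\end{Lem}

\begin{proof}
We show that a typical match is followed by at least $cN$ further matches on average. Let $V$ be a centered normal variable of variance $v$. The Fourier series of $(-1)^{\lfloor x\rfloor}$ gives $|\EE(-1)^{\lfloor x+V\rfloor}|\le\frac4\pi\sum_{l\text{ odd}}l^{-1}e^{-\pi^2l^2v/2}$. Hence
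\begin{equation}\label{mix}
\PP\big(\beta(x+V)=b\big)\ge\tfrac12\big(1-2e^{-4v}\big)\quad\text{for }v\ge\tfrac12,\ x\in\R,\ b\in\{0,1\}.
\end{equation}
Next let $m=\dist(x,\Z)>0$. By reflection, $\PP(\beta(x+V)\ne\beta(x))$ is half the probability that Brownian motion from $x$ hits $\Z$ by time $v$. By Doob's inequality the latter probability is at most $\min\{1,v/m^2\}$. Thus
\begin{equation}\label{stay}
\PP\big(\beta(x+V)=\beta(x)\big)\ge\exp\big(-\min\{1,v/m^2\}\big).
\end{equation}

Fix $t\in\cT$ and put
\[
I(t):=\{k<N:b_k(t)=b_{k+1}(t)=0\},\qquad m_j:=\dist(Y_j(t),\Z),
\]
\[
D_k:=\sum_{j<k}\min\big\{1,2^{j-k+1}m_j^{-2}\big\}.
\]
For $k\in I(t)$, let $\cT_k$ consist of those $t'\in\cT$ that have the same first $k-1$ digits as $t$ and satisfy $b_k(t')=1$. These sets are disjoint, $\cT_k$ has $2^{N-k}$ elements, and
\[
2^{-k-1}\le t'-t\le2^{-k+1}\quad\text{for }t'\in\cT_k .
\]
Suppose that there is a match at $t$, and condition on the processes up to time $t$. We apply \eqref{stay} to $Y_j$ for $j<k$, and \eqref{mix} for $j\ge k$. Since $\prod_{i\ge1}(1-2e^{-2^i})\ge1/2$, a match at $t'\in\cT_k$ has conditional probability at least $2^{-(N-k+2)}e^{-D_k}$. Hence the conditional expectation of the number of matches after $t$ is at least
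\begin{equation}\label{future}
\frac14\sum_{k\in I(t)}e^{-D_k}.
\end{equation}
Summing first over $k$, we also have
\[
\sum_{k=1}^ND_k\le\Gamma(t):=\sum_{j=1}^N\Big(3+2\log_2\frac1{m_j}\Big).
\]

Call a match at $t$ \emph{good} if $|I(t)|\ge N/5$ and $\Gamma(t)\le9N$, and \emph{bad} otherwise. At a good match, at most $N/10$ indices satisfy $D_k>90$, so \eqref{future} is at least $cN$. Stopping at the first good match, we obtain
\[
1\ge cN\,\PP(\text{there is a good match}).
\]

It remains to count bad matches. Given a match at $t$, the $m_j$ are independent and uniform on $(0,1/2)$. Each term of $\Gamma(t)$ then has mean $5+2/\log2<8$ and finite variance, so $\Gamma(t)>9N$ has conditional probability at most $C/N$. If $t$ is chosen uniformly from $\cT$, then $|I(t)|$ has mean $(N-1)/4$ and variance at most $CN$. Hence $|I(t)|<N/5$ for at most $CL/N$ values of $t$. The expected number of bad matches is therefore at most $C/N$, which completes the proof.
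\end{proof}

\subsection{A set meeting every radius}

\begin{Prop}\label{upper}
For every $n\ge2$ there is a compact set $E\subset B\setminus\{0\}$ with $E^*=S$ and $\omega(E)\le C/\log n$.
\end{Prop}

\begin{proof}
Enlarging $C$, we may assume that $n\ge2^{50}$. Put
\[
N:=\big\lfloor\tfrac1{50}\log_2n\big\rfloor,\qquad L:=2^N,\qquad\delta:=n^{-1/5}\le L^{-10},\qquad s_t:=\tfrac12+\delta t .
\]
For $a=(a_1,\dots,a_N)\in[0,2)^N$ and $\theta\in S$, define
\[
\ell_k(\theta):=a_k+2^{k/2}\delta^{-1/2}\sqrt{n/2}\;\theta_k,\qquad k=1,\dots,N.
\]
For $t\in\cT$, let $A_t$ be the closure of $\{\theta\in S:\beta(\ell_k(\theta))=b_k(t)\text{ for all }k\}$, and set
\[
E_a:=\bigcup_{t\in\cT}\sqrt{s_t}\,A_t .
\]
This is a compact subset of $B\setminus\{0\}$. The sets $A_t$ cover $S$, so $E_a^*=S$.

Up to a linear change of time, $X=W/\sqrt n$, where $W$ is a standard Brownian motion in $\R^n$. Choose $a$ uniformly at random, independently of $W$. Then
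\[
Y_k(t):=a_k+2^{k/2}\delta^{-1/2}W_k(s_t)
\]
are processes of the form \eqref{Y}. Put
\[
R_{k,t}:=\sqrt{L/\delta}\,\Big(\sup_{|s-s_t|\le\delta^2}|W_k(s)-W_k(s_t)|+\delta|W_k(s_t)|\Big),
\]
so that $\EE R_{k,t}\le C\sqrt{L\delta}\le CL^{-9/2}$. Consider the following events.
\begin{itemize}
\item[(i)] $\big||W(s)|^2/n-s\big|\le\delta^2$ for all $s\le2$.
\item[(ii)] $R_{k,t}<L^{-2}$ for all $k\le N$ and $t\in\cT$.
\item[(iii)] $\dist(Y_k(t),\Z)>L^{-2}$ for all $k\le N$ and $t\in\cT$.
\end{itemize}
The martingale $|W(s)|^2/n-s$ has variance $2s^2/n$, so (i) fails with probability at most $8/(n\delta^4)=8\delta$. By Markov's inequality, (ii) fails with probability at most $CNL^{-3/2}$. Since $Y_k(t)$ is uniform modulo $2$, (iii) fails with probability at most $2N/L$. The sum of these three bounds is at most $C/N$.

Suppose that (i)--(iii) hold and that $W(s)/\sqrt n=\sqrt{s_t}\,\theta$ with $\theta\in A_t$, at a time $s$ before the exit from $B$. By (i), we have $s\le2$ and $|s-s_t|\le\delta^2$. Moreover,
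\[
\sqrt{n/2}\;\theta_k=(1+2\delta t)^{-1/2}W_k(s),\qquad0\le1-(1+2\delta t)^{-1/2}\le\delta .
\]
Hence $|\ell_k(\theta)-Y_k(t)|\le R_{k,t}$. By (ii) and (iii), the function $\beta\circ\ell_k$ equals $\beta(Y_k(t))$ in a neighborhood of $\theta$. Since $\theta\in A_t$, there is a match at $t$.

By Lemma \ref{digits}, the average of $\omega(E_a)$ over $a$ is thus at most $C/N\le C/\log n$. Some choice of $a$ gives the required set.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm1}]
The upper bound is Proposition \ref{upper}. The lower bound is Proposition \ref{lower} for $n\ge3$, and it follows from Proposition \ref{hall} below for $n=2$.
\end{proof}

\section{The planar case and proofs of Theorems \ref{Thm2} and \ref{Thm3}}\label{plane}

In this section $n=2$. We pass between $B$ and $\HH$ by the identity
\begin{equation}\label{cover}
G(e^{iz},e^{iz'})=\sum_{j\in\Z}G_\HH(z,z'+2\pi j),\qquad G_\HH(z,z')=\frac1{2\pi}\log\Big|\frac{z-\overline{z'}}{z-z'}\Big|.
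\end{equation}
Define
\[
k(x):=\sup_{\eta>0}\frac{G_\HH(i,x+i\eta)}\eta=\sup_{\eta>0}\frac1{2\pi\eta}\artanh\frac{2\eta}{1+x^2+\eta^2},\qquad H:=\int_\R k(x)\,dx .
\]
In Appendix \ref{A} we show that
\begin{equation}\label{Hbound}
1/H>0.904 .
\end{equation}

\begin{Prop}\label{hall}
We have $c_2\ge1/H$.
\end{Prop}

\begin{proof}
Let $E\subset B\setminus\{0\}$ be compact. Since $G(0,\zeta(\theta))=g(\theta)/(2\pi)$, it follows from \eqref{UA}, \eqref{cover} and scaling that, for $z=x+iy\in\HH$,
\[
U_{E^*}(e^{iz})=\int_{\{\xi\in\R:\,e^{i\xi}\in E^*\}}\frac{G_\HH\big(z,\xi+ig(e^{i\xi})\big)}{g(e^{i\xi})}\,d\xi\le\int_\R k\Big(\frac{\xi-x}y\Big)\frac{d\xi}y=H.
\]
By (G1), $\sigma(E^*)\le H\omega(E)$.
\end{proof}

\subsection{Covering the remaining radii}
Let $F\subset B\setminus\{0\}$ be compact with $F^*=S$. For a closed set $A\subset S$ and $j\ge1$, put
\[
F_j(A):=\{z:\ z^j\in F,\ z/|z|\in A\}.
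\]
This is a compact set with radial projection $A$, and it approaches $S$ as $j\to\infty$.

\begin{Lem}\label{fill}
For every compact, possibly empty, set $E\subset B\setminus\{0\}$,
\[
\limsup_{j\to\infty}\omega\big(E\cup F_j(A)\big)\le\omega(E)+\omega(F)\,\PP\big(X[0,\tau]\cap E=\varnothing,\ X_\tau\in A\big).
\]
\end{Lem}

\begin{proof}
Let $u(z)$ be the probability that Brownian motion from $z$ hits $F$ before $S$. By conformal invariance, the corresponding probability for $F_j(S)$ is $u(z^j)$. On each circle $|z|=r<1$, it tends uniformly to $u(0)=\omega(F)$.

Let $A_\delta$ be the closed $\delta$-neighborhood of $A$ in $S$, and let $\tau_r$ be the first time at which $|X|=r$. For large $j$, the set $F_j(A)$ lies in $\{|z|>r\}$. If $X_{\tau_r}/r\notin A_\delta$, then the conditional probability of reaching the sector over $A$ between the times $\tau_r$ and $\tau$ is at most a number $\eps(r,\delta)$ that tends to $0$ as $r\uparrow1$. The strong Markov property at $\tau_r$ shows that the upper limit in the lemma is at most
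\[
\omega(E)+\omega(F)\,\PP\big(X[0,\tau_r]\cap E=\varnothing,\ X_{\tau_r}/r\in A_\delta\big)+\eps(r,\delta).
\]
Let $r\uparrow1$, using the reverse Fatou lemma, and then let $\delta\downarrow0$.
\end{proof}

\begin{Prop}\label{shadow}
Every compact set $E\subset B\setminus\{0\}$ satisfies
\begin{equation}\label{shadowineq}
\omega(E)\ge(1-\Delta_2)\big(\omega(E)+s(E)\big).
\end{equation}
\end{Prop}

\begin{proof}
Suppose first that $E$ is a finite union of closed disks. The closure $A$ of $S\setminus E^*$ differs from $S\setminus E^*$ by a finite set, and $E\cup F_j(A)$ meets every radius. Hence Lemma \ref{fill} gives
\[
1-\Delta_2\le\omega(E)+\omega(F)\big(1-\omega(E)-s(E)\big).
\]
The infimum of $\omega(F)$ over $F$ is $1-\Delta_2$, and \eqref{shadowineq} follows.

In general, cover $E$ by finitely many closed disks of radius $\delta$ centered on $E$, and let $E_\delta$ be their union. As $\delta\to0$, the indicators of the events defining $\omega(E_\delta)$ and $s(E_\delta)$ converge pointwise to those for $E$. Thus \eqref{shadowineq} passes to the limit.
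\end{proof}

\subsection{The shadow of one slit}
Put $a:=\sqrt2/5$ and $\Lambda:=2.6586$. Let $\mu$ be the probability measure on $[-a,a]$ given by
\[
x=a\cos\varphi,\qquad d\mu=\Big(1-\frac{\cos2\varphi}{100}\Big)\frac{d\varphi}\pi,\qquad0\le\varphi\le\pi .
\]
The next lemma is proved in Appendix \ref{B}.

\begin{Lem}\label{slit}
We have $2\pi\int G_\HH(x+i,x'+i)\,d\mu(x')\ge\Lambda$ for $|x|\le a$, and
\[
p:=\frac1{2a}\int\!\!\int_{-a}^a\frac{d\xi\,d\mu(x)}{1+(x-\xi)^2}<0.9425 .
\]
\end{Lem}

\begin{Prop}\label{gamma}
We have $\gamma>0.0696$.
\end{Prop}

\begin{proof}
For small $\eps>0$, consider the circular slit $E:=\{e^{i\eps(x+i)}:|x|\le a\}$. Then $\sigma(E^*)=\eps a/\pi$. Let $\mu_\eps$ be the image of $(\eps/\Lambda)\mu$ under $x\mapsto e^{i\eps(x+i)}$. By \eqref{cover} and Lemma \ref{slit},
\begin{equation}\label{dominate}
G\mu_\eps\ge\frac\eps{2\pi}=G(0,\cdot)\quad\text{on }E.
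\end{equation}
Let $h_0$ be the harmonic measure of $E^*$ in $B$. Periodizing the Poisson kernel of $\HH$, we have, uniformly for $|x|\le a$,
\[
h_0\big(e^{i\eps(x+i)}\big)=\frac1\pi\int_{-a}^a\frac{d\xi}{1+(x-\xi)^2}+O(\eps^2).
\]
Put $\gamma_0:=0.0696$ and $h:=\gamma_0+h_0$, and let $\nu$ be given by (G2). The strong Markov property yields
\[
s(E)-\gamma_0\,\omega(E)=\sigma(E^*)-\EE[h(X_T);\,T<\tau]=\frac{\eps a}\pi-G\nu(0).
\]
By \eqref{dominate} and the symmetry of $G$,
\[
G\nu(0)\le\int G\mu_\eps\,d\nu=\int G\nu\,d\mu_\eps\le\int h\,d\mu_\eps=\frac\eps\Lambda\Big(\gamma_0+\frac{2ap}\pi+O(\eps^2)\Big).
\]
Since $\frac a\pi(\Lambda-2p)>0.09\cdot0.7736>\gamma_0$, we get $s(E)>\gamma_0\,\omega(E)$ for small $\eps$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm2}]
A path that exits through $E^*$ either hits $E$ or contributes to $s(E)$. Hence $\omega(E)+s(E)\ge\sigma(E^*)$, and Proposition \ref{shadow} gives $c_2\ge1-\Delta_2$. The reverse inequality is trivial, so $c_2=1-\Delta_2$. This number is positive by Proposition \ref{hall}.

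Proposition \ref{shadow} also gives $\gamma\le\Delta_2/(1-\Delta_2)$. Equality holds because $s(E)=1-\omega(E)$ when $E^*=S$. This proves \eqref{identity}.

Propositions \ref{hall} and \ref{gamma}, together with \eqref{Hbound}, now yield
\[
0.065<\frac{0.0696}{1.0696}<\Delta_2\le1-\frac1H<0.096 .
\]
Finally, Lemma \ref{fill} with $E=\varnothing$ shows that the infimum in \eqref{everyA} is at most $\omega(F)\sigma(A)$ for every $F$, and hence at most $c_2\sigma(A)$. The opposite inequality holds by the definition of $c_2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm3}]
The logarithm maps $\HH$ onto the strip $\Sigma:=\R\times(0,\pi)$, and it turns circular projection into orthogonal projection onto the lower edge. Let $E\subset\Sigma$ be compact with projection $A\subset\R$, and let $\xi+ig(\xi)$ be the highest point of $E$ over $\xi\in A$. Put
\[
U(w):=\int_A\frac{G_\Sigma(w,\xi+ig(\xi))}{\sin g(\xi)}\,d\xi,\qquad\text{where}\quad G_\Sigma(iy,\xi+i\eta)=\frac1{2\pi}\artanh\frac{\sin y\sin\eta}{\cosh\xi-\cos y\cos\eta}.
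\]
Since $\artanh q\ge q$,
\[
U(\xi_0+iy)\ge\frac1{2\pi}\int_A\frac{\sin y\,d\xi}{\cosh(\xi-\xi_0)+|\cos y|}=\omega\big(\xi_0+i\max\{y,\pi-y\},A,\Sigma\big).
\]
By (G1), the inequality $c_\HH\ge1/H$ follows once we show that $U\le H$. Write
\[
x:=\frac{\sinh\xi}{\sin y},\quad R:=\sqrt{1+x^2},\quad b:=\Big(\frac{\cosh\xi-\cos y}{\cosh\xi+\cos y}\Big)^{1/2},\quad v:=\frac1b\tan\frac\eta2 .
\]
The argument of $\artanh$ above equals $2v/(R(1+v^2))$. Hence
\[
G_\Sigma(iy,\xi+i\eta)=G_\HH(i,x+iRv)=G_\HH(i,x+iR/v)\le Rk(x)\min\{v,1/v\}.
\]
Since $2/\sin\eta=bv+1/(bv)$, we obtain
\[
\frac{G_\Sigma(iy,\xi+i\eta)}{\sin\eta}\le\frac R2\Big(b+\frac1b\Big)k(x)=\frac{\cosh\xi}{\sin y}\,k(x)=k(x)\frac{dx}{d\xi}.
\]
Integration in $\xi$ and translation invariance give $U\le H$.

For the upper bound, let $F$ be as in Lemma \ref{fill} and put $E_j:=\{w:|\operatorname{Re}w|\le1,\ e^{ijw}\in F\}$. For large $j$ this is a compact subset of $\Sigma$ with projection $[-1,1]$. Brownian motion from $w$ hits it before leaving $\Sigma$ with probability at most $u(e^{ijw})$, which tends to $\omega(F)$ uniformly on each horizontal line. The proof of Lemma \ref{fill}, with such lines in place of the circles $|z|=r$, gives
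\[
\limsup_{j\to\infty}\omega(i\pi/2,E_j,\Sigma\setminus E_j)\le\omega(F)\,\omega(i\pi/2,[-1,1],\Sigma).
\]
Thus $c_\HH\le1-\Delta_2=c_2$. The numerical bounds follow from \eqref{Hbound} and \eqref{bounds}.
\end{proof}

\appendix

\section{Proof of \texorpdfstring{\eqref{Hbound}}{the bound for H}}\label{A}

For $\lambda,\eta>0$, put
\[
f(\lambda,\eta):=2\eta\coth(\lambda\eta)-\eta^2-1=\frac{\eta^2}{\sinh^2(\lambda\eta)}-\big(\eta\coth(\lambda\eta)-1\big)^2,
\]
and let $\rho(\lambda):=\sup_\eta\max\{f(\lambda,\eta),0\}^{1/2}$. Then $2\pi k(x)>\lambda$ if and only if $|x|<\rho(\lambda)$. Hence
\[
\pi H=\int_0^\infty\rho(\lambda)\,d\lambda .
\]
If $\lambda\le3/2$, the inequality $u\coth u\le1+u^2/3$ shows that the supremum is approached as $\eta\to0$. Thus $\rho(\lambda)^2=2/\lambda-1$ in this range, and
\[
\int_0^{3/2}\rho(\lambda)\,d\lambda=\frac{2\pi}3+\frac{\sqrt3}2<2.9605 .
\]

Next, $\partial_\lambda f=-2\eta^2/\sinh^2(\lambda\eta)\le-2f$, so $e^\lambda\rho(\lambda)$ is nonincreasing. For $\lambda_j<\lambda_{j+1}\le\infty$ it follows that
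\[
\int_{\lambda_j}^{\lambda_{j+1}}\rho(\lambda)\,d\lambda\le I_j:=\rho(\lambda_j)\big(1-e^{\lambda_j-\lambda_{j+1}}\big).
\]
The expansion $u\coth u=1+\sum_{l\ge1}2u^2/(u^2+\pi^2l^2)$ shows that $f$ is concave in $\eta^2$, so a critical point in $\eta$ is a global maximum. Consequently, for every $u>0$,
\[
\rho(\lambda)^2=2\eta\coth u-\eta^2-1,\qquad\text{where }\ \eta=\coth u-\frac u{\sinh^2u},\quad\lambda=\frac u\eta .
\]
We take $\lambda_0=3/2$, the values of $\lambda$ given by $u=1,\frac32,2,3$, and $\lambda_5=\infty$. In the table, $\lambda_j$ and $\rho(\lambda_j)$ are rounded to five decimals.
\[
\begin{array}{c|ccccc}
j&0&1&2&3&4\\\hline
\lambda_j&1.50000&1.69787&1.93812&2.25920&3.07668\\
\rho(\lambda_j)&0.57735&0.44699&0.33332&0.23001&0.09524\\
\text{upper bound for }I_j&0.1037&0.0955&0.0916&0.1285&0.0953
\end{array}
\]
The last row has sum $0.5146$. Hence $\pi H<3.4751$, which gives \eqref{Hbound}.

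\section{Proof of Lemma \ref{slit}}\label{B}

We have $a^2=0.08$. The odd moments of $\mu$ vanish, and
\[
\int x^2\,d\mu=a^2\Big(\frac12-\frac1{400}\Big)=0.0398,\qquad\int x^4\,d\mu=a^4\Big(\frac38-\frac1{400}\Big)=0.002384 .
\]
With $d=x-x'$,
\[
2\pi G_\HH(x+i,x'+i)=\log\frac2{|d|}+\frac12\log\Big(1+\frac{d^2}4\Big)\ge\log\frac2{|d|}+\frac{d^2}8-\frac{d^4}{64}.
\]
Let $x=a\cos\varphi$. The expansion $-\log|\cos\varphi-\cos\varphi'|=\log2+\sum_{l\ge1}\frac2l\cos l\varphi\cos l\varphi'$ and the moments above give
\[
\int\log\frac2{|d|}\,d\mu(x')=\frac{\log200}2-\frac{\cos2\varphi}{200},\qquad\int\frac{d^2}8\,d\mu(x')=0.009975+\frac{\cos2\varphi}{200},
\]
\[
\int\frac{d^4}{64}\,d\mu(x')\le\frac{0.0064+0.48\cdot0.0398+0.002384}{64}<0.00044 .
\]
Since $\frac12\log200>2.64915$, the first assertion follows.

For the second assertion, let $Q:=(x-\xi)^2$, where $x$ has law $\mu$ and $\xi$ is independent of $x$ and uniform on $[-a,a]$. Then $0\le Q<1/3$, and
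\[
\EE Q=0.0398+\frac{a^2}3\in(0.06646,0.06647),\qquad\EE Q^2=0.002384+2a^2\cdot0.0398+\frac{a^4}5=0.010032 .
\]
By the Cauchy--Schwarz inequality, $\EE Q^3\ge(\EE Q^2)^2/\EE Q>0.0015$. Therefore
\[
p=\EE\frac1{1+Q}\le\EE\Big(1-Q+Q^2-\frac34Q^3\Big)<1-0.06646+0.010032-0.001125<0.9425 .
\]

\end{document}
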